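\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{One-step error correction for multipartite polarization
entanglement without a trusted degree of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present two one-step error-correction protocols for $N$-photon
Greenberger-Horne-Zeilinger (GHZ) states in which no degree of freedom
(DOF) is known to be noiseless. The channel may act arbitrarily on the
polarization and on any $t$ of $n$ auxiliary DOFs. After one fixed
local measurement and one simultaneous announcement, the parties obtain
GHZ states with fidelity one and probability one. The first protocol
uses high-dimensional DOFs and works whenever $n\geq 2t+1$, while exact
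quantum codes need $n\geq 4t+1$. We prove that no protocol based on
local operations and classical communication works for $n\leq 2t$, and
we find the necessary and sufficient condition for every other pattern
of corrupted DOFs. The yield is optimal among stabilizer protocols up
to an additive term independent of the dimension. The second protocol
works in a fixed dimension. For qubit DOFs and any fixed $N$, it
attains the quantum Hamming rate, which is positive up to $t/n=18.9\%$.
Exact purification at this rate was previously obtained for two parties
with adaptive measurements.
\end{abstract}
\maketitle

\section{Introduction}

Greenberger-Horne-Zeilinger (GHZ) states are a basic resource for
quantum communication among several parties, for example in secret
sharing \cite{HBB}. The photons that carry them are disturbed on their
way to the parties, who must remove the errors with local operations
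and classical communication (LOCC).

Entanglement purification does this by sacrificing part of the
entanglement. Bennett \emph{et al.} \cite{BBPSSW,BDSW} introduced it in
1996. Murao \emph{et al.} \cite{Murao} extended the recurrence method
to GHZ states in 1998, and Maneva and Smolin \cite{MS} extended the
hashing method in 2000. In 2002, Simon and Pan \cite{SP} showed that
the sacrificed entanglement can be held in another degree of freedom
(DOF) of the same photons.

In 2010, Sheng and Deng \cite{SD} and Li \cite{Li} made this process
deterministic for two photons. In 2011, Deng \cite{Deng} gave two
one-step multipartite polarization entanglement error-correction
protocols (MPEECPs), which produce a perfect GHZ state from every
$N$-photon system. These protocols, and the later time-bin version
\cite{SZ}, assume that one specified DOF arrives without any error. If
that DOF is disturbed, its errors pass to the output. Schemes that
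allow noise in the auxiliary DOF \cite{Hu,Ecker,Zhou,KJC} are
probabilistic and in general leave a residual error.

Exact correction of errors at unknown positions is the subject of
coding theory. Rengaswamy \emph{et al.} \cite{Reng} and, in 2026,
Mahaffey \emph{et al.} \cite{Mah} distilled GHZ states with stabilizer
codes. However, a code that corrects $t$ of $n$ systems needs
$n\geq4t+1$ in every dimension \cite{KL}, and $t\leq(n+1)/6$ for qubits
\cite{Rains}. Approximate codes pass these limits by giving up unit
fidelity \cite{CGS,LS,BGG}.

The closest exact result that we know is due to Ambainis and Gottesman
\cite{AG}. From $M$ Bell pairs with an error in a known set
$\mathcal E$ of Pauli operators, two parties can obtain at least
$M-\log|\mathcal E|-2$ perfect pairs (logarithms are to base 2). For
$N=2$ this already gives the leading terms of Eqs.~(\ref{y1}) and
(\ref{y2}) below, but each parity check is chosen after a further round
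of communication. They suggested that list decoding could reduce the
adaptive part to a few checks. In some of their small examples, the
checks are fixed and the parties only choose which pairs to keep, a
method that they found unsuitable for many errors. For $N$ parties,
$\log|\mathcal E|$ grows linearly with $N$. One may instead convert the
GHZ states into Bell pairs, but then each output consumes $N-1$
purified pairs.

In this paper, we remove the trusted DOF from Ref.~\cite{Deng} while
keeping unit fidelity, unit probability, and a single measurement step.
The parties do not identify the error. They keep a subsystem on which
all errors compatible with their outcomes act in the same way. We prove
that, for large enough dimensions, exact correction is possible if and
only if no two of the possibly corrupted sets of DOFs together contain
all the DOFs. When any $t$ of $n$ auxiliary DOFs of $m$ qubits each may
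be corrupted, our first MPEECP yields
\begin{equation}
k=m(n-2t)-N\left[\binom nt-1\right]
\label{y1}
\end{equation}
GHZ states for $2^m\geq n$, and no stabilizer protocol yields more than
$m(n-2t)$. For $m=1$, $t=\lfloor\delta n\rfloor$, and fixed $N$, our
second MPEECP has
\begin{equation}
k/n\geq1-h(\delta)-\delta\log3-O(n^{-1/2}),
\label{y2}
\end{equation}
where $h$ is the binary entropy. In both cases the leading term is
independent of $N$.

\section{One-step MPEECP with untrusted high-dimensional entanglement}
\label{sec2}

Let each of $N\geq2$ photons carry its polarization and $n$ auxiliary
DOFs, such as spatial mode, frequency, and time bin. We regard each
auxiliary DOF as a register of qubits, with $M$ auxiliary qubits per
photon in total. The source emits a polarization GHZ state together
with
\begin{equation}
\ket\Phi=2^{-M/2}\sum_{x\in\FF_2^M}\ket x\ket x\cdots\ket x ,
\end{equation}
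which consists of $M$ copies of
$(\ket{0\cdots0}+\ket{1\cdots1})/\sqrt2$.

The noise is specified by a family $\mathcal F=\{F_1,\dots,F_L\}$ of
subsets of $\{1,\dots,n\}$. The channel is an arbitrary joint
operation, on all $N$ photons, acting on the polarization and on the
DOFs in one set $F_\alpha$. The parties know $\mathcal F$, but know
neither $\alpha$ nor the operation. In the \emph{threshold case},
$\mathcal F$ consists of all sets of size $t$. Reference~\cite{Deng}
treats $n=1$ and $\mathcal F=\{\emptyset\}$.

A protocol is \emph{exact with yield $k$} if it outputs $k$ perfect
$N$-qubit GHZ states with probability one for every such channel. It is
\emph{one-step} if it has the following form. Each party applies a
fixed unitary operation and measures some fixed qubits. All parties
announce their outcomes simultaneously. Each party then applies a
unitary operation that depends on the announcements, and keeps $k$
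qubits. The last operation may swap an output qubit into the
polarization. All these unitary operations act on the modes of one
photon, so they can be realized deterministically with linear optics
\cite{Reck} once the DOFs are converted to paths.

For a label $E=(f,e_2,\dots,e_N)$ with $f,e_j\in\FF_2^M$, let
\begin{equation}
\ket{\Phi_E}=2^{-M/2}\sum_x(-1)^{f\cdot x}
\ket x\ket{x+e_2}\cdots\ket{x+e_N}.
\end{equation}
These states form an orthonormal basis, and each is a product of $M$
states of $N$ qubits. We call $E$ \emph{allowed} if $f,e_2,\dots,e_N$
are all supported on the qubits of one $F_\alpha$. The received
auxiliary state is supported on the span of the allowed $\ket{\Phi_E}$.
It is therefore bounded above by the sum of their projectors. As a
protocol is a positive linear map, one that ignores the incoming
polarization is exact if it succeeds on each allowed $\ket{\Phi_E}$.

Let us first describe the measurement. Take binary matrices $H_Z$ and
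$H_X$ of sizes $a\times M$ and $b\times M$, each with independent rows,
such that $H_ZH_X^T=0$. Put $\kappa=M-a-b$. Let the $\kappa$ rows of
$G_X$ complete the rows of $H_X$ to a basis of $\ker H_Z$, and choose
$W$ and $G_Z$ such that
\begin{equation}
\begin{pmatrix}W\\G_Z\end{pmatrix}
\begin{pmatrix}H_X\\G_X\end{pmatrix}^{\!T}=I_{b+\kappa}.
\label{dual}
\end{equation}
The matrix $T$ with row blocks $H_Z,W,G_Z$ is then invertible, and the
last two row blocks of $(T^{-1})^T$ are $H_X,G_X$. When every party
applies $\ket x\to\ket{Tx}$, the label evolves as
\begin{equation}
f\to(T^{-1})^Tf,\qquad e_j\to Te_j .
\label{evol}
\end{equation}
Each party now measures the first $a$ qubits in the $Z$ basis and the
next $b$ qubits in the $X$ basis. The $Z$ outcomes of parties $j$ and
$1$ differ by $H_Ze_j$, and the $X$ outcomes of all parties add up to
$H_Xf$. The parties thus learn the \emph{syndrome} $s(E)$, and their
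remaining $\kappa$ qubits are in the basis state with the
\emph{residual} label $r(E)$, where
\begin{align}
s(E)&=(H_Xf,H_Ze_2,\dots,H_Ze_N),\label{syn}\\
r(E)&=(G_Xf,G_Ze_2,\dots,G_Ze_N).\label{res}
\end{align}
So far this is the usual measurement of multiparty hashing \cite{MS}.
Ordinary decoding requires that $s(E)$ determine $r(E)$. A much weaker
condition is sufficient.

\begin{lemma}\label{select}
Suppose that, for each syndrome, the residuals of the allowed labels
with that syndrome lie in an affine space of dimension at most $\ell$.
If $k=\kappa-N\ell$ is positive, there is an exact one-step protocol
with yield $k$.
\end{lemma}

\begin{proof}
Write the affine space for the observed syndrome as $r_0+\mathcal R$.
The parties subtract $r_0$ with local Pauli operations, after which
their label lies in the linear space $\mathcal R$. Let
$U\subseteq\FF_2^\kappa$ consist of the vectors orthogonal to every
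component $e_j$ of every label in $\mathcal R$. Let $V$ consist of
those orthogonal to every component $f$. Then
\begin{equation}
\dim U\geq\kappa-(N-1)\ell,\qquad\dim V^\perp\leq\ell .
\end{equation}
The dot product on $U\times V$ has rank
$\dim U-\dim(U\cap V^\perp)\geq k$. Hence there are
$u_1,\dots,u_k\in U$ and $v_1,\dots,v_k\in V$ with
$u_i\cdot v_{i'}=\delta_{ii'}$.

Let the rows of $T'$ be $u_1,\dots,u_k$, followed by a basis of
$\{v_1,\dots,v_k\}^\perp$. This matrix is invertible, and $T'v_i$ is
the $i$th unit vector, so $v_i$ is the $i$th row of $(T'^{-1})^T$. All
parties apply $\ket x\to\ket{T'x}$. By Eq.~(\ref{evol}), the label of
qubit $i\leq k$ becomes $(v_i\cdot f,u_i\cdot e_2,\dots,u_i\cdot
e_N)=0$. The first $k$ qubits therefore hold perfect GHZ states.
\end{proof}

Call a set $F$ \emph{erasable} if every vector of $\ker H_Z$ supported
on $F$ is in the row space of $H_X$, and the same holds with $H_Z$ and
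$H_X$ exchanged. This is the standard condition for correcting errors
at the \emph{known} location $F$. Not knowing the location costs only
an additive amount.

\begin{lemma}\label{erase}
If $F_1,\dots,F_L$ are erasable and $k=\kappa-N(L-1)$ is positive,
there is an exact one-step protocol with yield $k$.
\end{lemma}

\begin{proof}
We have $G_ZH_X^T=0$ and $G_XH_Z^T=0$. Two labels supported on the same
$F_\alpha$ and having the same syndrome therefore have the same
residual. Each syndrome leaves at most $L$ residuals, and
Lemma~\ref{select} applies with $\ell=L-1$.
\end{proof}

We can now determine which noise families can be corrected.

\begin{theorem}\label{char}
(i) Suppose that $F_\alpha\cup F_\beta\neq\{1,\dots,n\}$ for all
$\alpha,\beta$. If each auxiliary DOF has at least $L^2[k+N(L-1)]$
qubits, there is an exact one-step protocol with yield $k$.

(ii) If $F_\alpha\cup F_\beta=\{1,\dots,n\}$ for some $\alpha,\beta$,
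no LOCC protocol is exact with positive yield. This holds for all
finite dimensions, any number of rounds, and any state emitted by the
source.
\end{theorem}

\begin{proof}
(i) We distribute Shor's code \cite{Shor} over the DOFs. Form an
$L\times L$ array of qubits, taking the qubit at $(\alpha,\beta)$ from
a DOF outside $F_\alpha\cup F_\beta$. The rows of $H_Z$ are the
indicator vectors of two adjacent qubits in a row of the array. The
rows of $H_X$ are the indicator vectors of two adjacent complete rows.
These $L(L-1)$ and $L-1$ checks are orthogonal and leave one qubit.

The set $F_\gamma$ meets neither row $\gamma$ nor column $\gamma$. A
vector in $\ker H_Z$ is constant along each row, so it is zero if it
vanishes on column $\gamma$. A vector in $\ker H_X$ has the same parity
in all rows. If it vanishes on row $\gamma$, all these parities are
even, and it is in the row space of $H_Z$. Thus every $F_\gamma$ is
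erasable. Take $\kappa=k+N(L-1)$ disjoint arrays, ignore all other
qubits, and apply Lemma~\ref{erase}.

(ii) We may assume that the source state $\ket\Psi$ is pure, since an
exact protocol also works for each pure component of a mixed state.
Write the space of photon 1 as $\mathcal H_1\otimes\mathcal H_2$, with
dimensions $d_1$ and $d_2$. Here $\mathcal H_1$ contains the
polarization and $F_\alpha$, and $\mathcal H_2$ contains the other
DOFs, all of which belong to $F_\beta$. Every unitary operator $P$
acting on one of these two factors is a possible error.

An LOCC protocol, followed by discarding all but one output qubit per
party, has Kraus operators $A\otimes B$, with $A$ acting on photon 1
and $B$ on the others. Exactness requires, for each of them,
\begin{equation}
(A\otimes B)P\ket\Psi=\lambda(P)(\ket{0\cdots0}+\ket{1\cdots1}).
\label{kraus}
\end{equation}
By linearity, this extends to all operators $P=X\otimes I$ and
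$P=I\otimes Y$. Fix a Kraus operator with $\lambda(I)\neq0$. For
$i,j\in\{0,1\}$, arrange the components of the covector $\bra iA$ in a
$d_2\times d_1$ matrix $A_i$, and those of the vector
$\bra{j\cdots j}B\ket\Psi\in\mathcal H_1\otimes\mathcal H_2$ in a
$d_1\times d_2$ matrix $B_j$. Equation~(\ref{kraus}) gives
\begin{align}
\tr(XB_jA_i)&=\delta_{ij}\lambda(X\otimes I),\\
\tr(A_iB_jY^T)&=\delta_{ij}\lambda(I\otimes Y)
\end{align}
for all $X$ and $Y$. The first relation implies $B_0A_0=B_1A_1$, and
the second implies $A_0B_1=0$. Hence
\begin{equation}
(B_0A_0)^2=B_0(A_0B_1)A_1=0 .
\end{equation}
A nilpotent matrix has zero trace, so $\lambda(I)=\tr(B_0A_0)=0$, a
contradiction.
\end{proof}

For $\mathcal F=\{\emptyset\}$ and $k=1$, the array is one qubit and
there are no checks. The protocol then only transfers that qubit to the
polarization, which is the mechanism of Ref.~\cite{Deng}. In the
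threshold case, the condition of Theorem~\ref{char} is $n\geq2t+1$. The
same condition is familiar from classical perfectly secure message
transmission \cite{PSMT}.

In the threshold case we can also make the yield nearly optimal. By a
\emph{stabilizer protocol} we mean one in which each party measures
mutually commuting Pauli operators of its photon, applies a Clifford
operation, and keeps $k$ qubits. There may be any number of rounds, and
every choice may depend on all earlier outcomes.

\begin{theorem}\label{rate}
Consider the threshold case with $m$ qubits in each auxiliary DOF and
$2^m\geq n>2t$. There is an exact one-step protocol with the yield in
Eq.~(\ref{y1}), whenever it is positive. Every exact stabilizer
protocol has $k\leq m(n-2t)$.
\end{theorem}

\begin{proof}
We use the checks of a quantum Reed-Solomon code \cite{GBR}. Let
$q=2^m$, choose distinct $z_1,\dots,z_n\in\FF_q$, and put
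$w_i=\prod_{i'\neq i}(z_i-z_{i'})^{-1}$. Consider the $t\times n$
matrices $(z_i^\mu)$ and $(w_iz_i^\mu)$ with $0\leq\mu<t$. Their row
spaces are orthogonal, because Lagrange interpolation gives
$\sum_iw_iz_i^\nu=0$ for $0\leq\nu\leq n-2$. Expand $\FF_q$ in a
self-dual basis over $\FF_2$, so that the binary dot product is the
trace of the dot product over $\FF_q$. Binary bases of the two row
spaces give $H_Z$ and $H_X$ with $a=b=mt$. Any $t$ columns of either
matrix over $\FF_q$ are independent, so every set of $t$ DOFs is
erasable. Lemma~\ref{erase} gives Eq.~(\ref{y1}).

For the upper bound we adapt the cleaning argument for stabilizer codes
\cite{BT}. Let $\ket\Psi$ be the noiseless input and $\mathcal G$ its
stabilizer group. Fix a measurement record that can occur for
$\ket\Psi$. Let $\mathcal S$ be generated by the measured operators,
each multiplied by its outcome, and put
\begin{equation}
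\Pi=\frac1{|\mathcal S|}\sum_{S\in\mathcal S}S,\qquad
\mathcal S_0=\mathcal S\cap\mathcal G .
\end{equation}
Since $\Pi\ket\Psi\neq0$, the expectation $\bra\Psi S\ket\Psi$ is $1$
on $\mathcal S_0$ and $0$ on the rest of $\mathcal S$. A Pauli error
that commutes with $\mathcal S_0$ therefore leaves the probability of
the record unchanged.

Let $O$ be a stabilizer of the $k$ output states, conjugated back
through the final Clifford operations. Then $O\Pi\ket\Psi=\Pi\ket\Psi$.
It follows that $O$ commutes with $\mathcal S$ and that
$\bra\Psi O\Pi\ket\Psi>0$, so $OS\in\mathcal G$ for some
$S\in\mathcal S$. Let $F$ consist of the polarization and $t$ auxiliary
DOFs, and let $P$ be a Pauli error on $F$ commuting with
$\mathcal S_0$. Exactness requires
\begin{equation}
0\neq\Pi P\ket\Psi=O\Pi P\ket\Psi=\Pi\,OS\,P\ket\Psi ,
\end{equation}
so $OS$ commutes with every such $P$. By symplectic duality, the
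restriction of $OS$ to $F$ equals that of an element of $\mathcal S_0$,
up to a phase. Multiplying $S$ by this element makes $OS$ trivial on
$F$.

Now take for $O$ the operators $X^{\otimes N}$ and
$Z\otimes Z\otimes I^{\otimes(N-2)}$ of each output, and restrict the
resulting $OS$ to photon 1. Do this for two sets $F$ and $F'$ with
disjoint auxiliary parts. We obtain two lists of $2k$ Pauli operators.
The factors from $\mathcal S$ do not affect commutation, because
$\mathcal S$ is generated by local operators that commute with each
other and with every $O$. The binary commutation matrix between the two
lists is thus that of $k$ qubits and has rank $2k$. Only the $m(n-2t)$
qubits outside $F\cup F'$ contribute to it, so its rank is at most
$2m(n-2t)$.
\end{proof}

\section{One-step MPEECP with untrusted entanglement of fixed dimension}

Let us now keep the dimension $q=2^m$ of each DOF fixed and let $n$ and
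$t$ grow, with $M=mn$. The source and the threshold noise are as in
Sec.~\ref{sec2}. The term $\binom nt$ in Eq.~(\ref{y1}) is now too
large, so we use Lemma~\ref{select} directly.

Separate random checks for bit flips and phase flips would cost about
$2nh(t/n)$ qubits for $m=1$. To reach the Hamming rate, we let the $X$
measurements detect bit flips as well. This can be done with local
phase gates that preserve $\ket\Phi$, which belong to the Clifford
symmetries studied in Ref.~\cite{HDM}.

Let $Q_2,\dots,Q_N$ be symmetric binary $M\times M$ matrices. Before
the measurement, party $j\geq2$ applies
$D_j\ket x=\mathrm i^{\,x^TQ_jx}\ket x$, with the exponent evaluated
over the integers, and party 1 applies $\prod_jD_j^{-1}$. For symmetric
$Q$ and addition $\oplus$ modulo 2,
\begin{equation}
(x\oplus e)^TQ(x\oplus e)\equiv x^TQx+e^TQe+2x^TQe
\end{equation}
modulo 4. Up to a global phase, the gates therefore leave each $e_j$
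unchanged and replace $f$ by
\begin{equation}
g(E)=f+\sum_{j=2}^NQ_je_j .
\end{equation}
The syndrome and the residual are given by Eqs.~(\ref{syn}) and
(\ref{res}) with $g(E)$ in place of $f$. Both are still linear in $E$,
and Lemma~\ref{select} still applies.

\begin{theorem}\label{hamming}
In the threshold case with $t\leq n/2$, there is an exact one-step
protocol with yield
\begin{align}
k\geq{}&M-nh(t/n)-t\log(q^2-1)\nonumber\\
&-2\sqrt{N^3M}-2N^2,
\label{y3}
\end{align}
whenever the right-hand side is positive.
\end{theorem}

We use a union bound over independent errors, as is done for classical
\cite{ZP} and quantum \cite{LS} list codes. The additional difficulty
is that the number of allowed labels grows like $q^{Nt}$. We overcome
it by sorting the labels according to the rank of their bit-flip
vectors. Each extra unit of rank gives more labels, but it also has to
pass all the $Z$ checks.

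\begin{proof}
The number of $p$-tuples of vectors in $\FF_2^M$ that are jointly
supported on at most $t$ DOFs is
\begin{equation}
V_p=\sum_{i=0}^t\binom ni(q^p-1)^i .
\end{equation}
Since $q^{p+1}-1\leq(q-1)(q+1)^p$, we have
\begin{equation}
V_{p+1}\leq V_1(q+1)^{pt}.
\label{vol}
\end{equation}
Choose
\begin{align}
\ell&=\lceil\sqrt{M/N}\,\rceil,\qquad
a=\lceil t\log(q+1)\rceil,\nonumber\\
\eta&=(N-1)^2(\ell+1),\nonumber\\
b&=1+\lfloor\log(NV_1)+\eta+(NM+1)/\ell\rfloor ,
\end{align}
and put $k_0=M-a-b-N\ell$. Using $(N-1)\ell\geq1$ and $3+\log N\leq2N$,
we find
\begin{equation}
M-k_0\leq\log[V_1(q+1)^t]+N^2(\ell+1)+NM/\ell .
\end{equation}
As $V_1\leq2^{nh(t/n)}(q-1)^t$, the integer $k_0$ is at least the
right-hand side of Eq.~(\ref{y3}). In particular, $k_0\geq1$.

Draw the symmetric matrices $Q_j$ and the $a\times M$ matrix $H_Z$
uniformly and independently. Then draw the $b$ rows of $H_X$ uniformly
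and independently from $\ker H_Z$. We will show that, for some outcome,
no $\ell+1$ affinely independent allowed labels have the same syndrome.
Deleting dependent rows loses no syndrome information and leaves
$\kappa\geq M-a-b$, so Lemma~\ref{select} then gives a yield of at
least $k_0$.

\emph{Probability of a common syndrome.} Fix affinely independent
labels $E^{(0)},\dots,E^{(\ell)}$. Let $\mathcal D$ be the
$\ell$-dimensional space spanned by their differences. Let
$\mathcal W\subseteq\FF_2^M$ be spanned by all components $e_j$ of the
labels in $\mathcal D$, and put $w=\dim\mathcal W\leq(N-1)\ell$. We
claim that
\begin{equation}
\Pr[s(\mathcal D)=0]\leq2\cdot2^{-aw-b\ell}.
\label{prob}
\end{equation}
The event $H_Z\mathcal W=0$ has probability $2^{-aw}$. We condition on
it, so that the rows of $H_Z$ are independent and uniform in
$\mathcal W^\perp$. Let $\mathcal C$ be the space of those
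$\Delta\in\mathcal D$ for which $g(\Delta)$ is in the row space of
$H_Z$. Given $H_Z$ and the $Q_j$,
\begin{equation}
\Pr[H_Xg(\mathcal D)=0]=2^{-b(\ell-\dim\mathcal C)}.
\end{equation}
It remains to show that $2^{b\dim\mathcal C}$ has mean at most $2$.

Fix a subspace $\mathcal C'\subseteq\mathcal D$ of dimension $c$.
Choose a basis $\Delta_1,\dots,\Delta_c$ whose first $c_0$ members span
the labels in $\mathcal C'$ with $e_2=\dots=e_N=0$. The tuples
$(e_2,\dots,e_N)$ of the other members are then linearly independent.
If $\mathcal C'\subseteq\mathcal C$, there are
$y_1,\dots,y_c\in\FF_2^a$ such that
\begin{equation}
g(\Delta_i)=H_Z^Ty_i,\qquad i=1,\dots,c.
\label{sys}
\end{equation}
Fix the $y_i$. For $i\leq c_0$, the left-hand sides are fixed, linearly
independent vectors, so these equations can hold only if
$y_1,\dots,y_{c_0}$ are linearly independent. In that case the
right-hand sides are independent and uniform in $\mathcal W^\perp$. The
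first $c_0$ equations thus hold with probability at most
$2^{-c_0(M-w)}$.

For the other equations, fix $H_Z$ and a complement $\mathcal W'$ of
$\mathcal W$. Let $z$ run over a basis of $\mathcal W'$, $e$ over a
basis of $\mathcal W$, and $j$ over $2,\dots,N$. The bits $z\cdot Q_je$
are independent and uniform, as they are distinct off-diagonal entries
of uniformly random symmetric forms. By the linear independence of the
tuples, the functionals $z\mapsto z\cdot g(\Delta_i)$ on $\mathcal W'$
are independent and uniform for $i>c_0$. These equations therefore hold
with probability at most $2^{-(c-c_0)(M-w)}$.

There are $2^{ac}$ choices of the $y_i$ and at most $2^{\ell c}$
subspaces $\mathcal C'$ of dimension $c$. Consequently,
\begin{equation}
\mathbb E\,2^{b\dim\mathcal C}
\leq\sum_{c=0}^\ell2^{c(b+\ell+a-M+w)}
\leq\sum_{c=0}^\ell2^{-ck_0}\leq2,
\end{equation}
which proves Eq.~(\ref{prob}).

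\emph{Sum over the allowed labels.} Let $\mathcal U_l$ be spanned by
the components $e_j$ of $E^{(0)},\dots,E^{(l)}$, and let
$p_l=\dim\mathcal U_l-\dim\mathcal U_{l-1}$ for $l\geq1$. Since
$\mathcal U_\ell=\mathcal U_0+\mathcal W$, we have
\begin{equation}
w\geq p_1+\dots+p_\ell .
\label{wsum}
\end{equation}
Given the earlier labels, an allowed $E^{(l)}$ with $p_l=p$ can be
specified in two stages. First give $f$ and $p$ of the $e_j$ that
extend $\mathcal U_{l-1}$ to $\mathcal U_l$, for which there are at
most $V_{p+1}$ choices. Then give all $N-1$ vectors $e_j$ as elements
of $\mathcal U_l$. As $\dim\mathcal U_l\leq(N-1)(\ell+1)$, there are at
most $2^\eta$ choices. By Eq.~(\ref{vol}) and the choice of $a$,
\begin{equation}
\sum_{E^{(l)}}2^{-ap_l}\leq2^\eta\sum_{p=0}^{N-1}V_{p+1}2^{-ap}
\leq2^\eta NV_1 .
\label{step}
\end{equation}
There are at most $2^{NM}$ choices of $E^{(0)}$. By Eqs.~(\ref{prob}),
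(\ref{wsum}), and (\ref{step}), the expected number of affinely
independent allowed tuples with a common syndrome is at most
\begin{equation}
2^{NM+1}\left(NV_12^{\eta-b}\right)^\ell<1 ,
\end{equation}
where the inequality follows from the choice of $b$. Some choice of the
matrices therefore has no such tuple.
\end{proof}

Randomness enters only in this existence proof. The matrices are fixed
once, and the channel may depend on them.

For $m=1$, Eq.~(\ref{y3}) gives Eq.~(\ref{y2}), and the limiting rate
is unchanged if $N$ grows as $o(n^{1/3})$. This rate is positive for
$\delta\leq0.189$, which is beyond the limit $1/6$ for exact qubit
codes \cite{Rains}. The theorem also reduces the size needed at the
threshold $n=2t+1$. There Eq.~(\ref{y3}) gives
$k\geq m-n-2\sqrt{N^3mn}-2N^2$, which is positive for $m=8N^3n$. A
number of qubits per DOF that is linear in $n$ is thus sufficient.

\section{Discussion and summary}

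It is useful to compare our protocols with those of Ref.~\cite{Deng} in
the simplest new case. There, the polarization may be destroyed, but
the spatial or frequency entanglement must be perfect. Take instead the
spatial mode, frequency, and time bin, with $2N+1$ qubits each. By
Theorem~\ref{rate}, the parties obtain a perfect polarization GHZ state
even if the polarization and any one of these three DOFs are destroyed.
If each auxiliary DOF is disturbed independently with probability
$\varepsilon$, the protocol still always produces an output, with
fidelity at least $1-3\varepsilon^2$. The infidelity of a transfer from
one trusted DOF is in general of order $\varepsilon$. By
Theorem~\ref{char}, two auxiliary DOFs cannot give exact correction
when either of them may fail.

The announcement of outcomes, which Ref.~\cite{Deng} does not need,
cannot be avoided. If one party remained silent, the protocol would be
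a one-way purification from the other parties to that party. It would
then give a quantum code \cite{BDSW} and require $n\geq4t+1$. Our
results show that a single simultaneous announcement already reaches
the threshold of unrestricted LOCC.

The cost in hardware is considerable. A photon with $M$ auxiliary
qubits occupies $2^M$ auxiliary modes, and frequency modes require
frequency shifters. To keep the output for later use, each party must
detect without absorption which group of ports its photon occupies, and
store the photon until the announcements arrive. Neither is needed if
the output is to be measured in the $Z$ or $X$ basis. The party can
then measure all $\kappa$ remaining qubits in that basis at once, and
afterward compute the parity given by $u_i$ or $v_i$ in
Lemma~\ref{select}, corrected for $r_0$. The theorems also hold when
the registers are separate particles on which local Clifford gates are
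available.

We have assumed ideal local operations, no photon loss, and one set
$F_\alpha$ containing the corrupted DOFs of all the photons.
Theorem~\ref{hamming} does not supply efficient algorithms for finding
the checks or processing the syndrome, and we do not claim that its
qubit rate is optimal. The upper bound on the yield in
Theorem~\ref{rate} is proved only for stabilizer protocols, whereas the
impossibility in Theorem~\ref{char} holds for all LOCC protocols.

In summary, deterministic one-step correction of multipartite
polarization entanglement does not require a trusted DOF. In large
enough dimensions, it is possible exactly when no two possibly
corrupted sets cover all the DOFs, which for a threshold means
$n\geq2t+1$. For every fixed number of parties, one measurement step
gives the optimal stabilizer yield up to an additive constant in high
dimensions, and the quantum Hamming rate for qubits.

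\end{document}
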